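\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\LZ}{\mathit{LZ}}
\newcommand{\ETC}{\mathit{ETC}}
\newcommand{\defn}{\medskip\noindent\textit{\textbf{Definition:}} }

\title{\bf Resolution and Reliability of Compression-Complexity Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Effort-To-Compress ($\ETC$) and Lempel-Ziv complexity ($\LZ$) are used to rank time series by dynamical complexity. Computations on short sequences have placed $\ETC$ ahead of $\LZ$, both in the number of levels it resolves and in the data it needs for a correct ranking. We obtain sharp answers on resolution and ranking errors for long sequences, with ties in $\ETC$ broken lexicographically. On binary sequences of length $n$, $\ETC$ takes $(2+o(1))n/\log_2 n$ distinct values, twice as many as $\LZ$. In particular, the factor $2$ in the known upper bound for the underlying Re-Pair algorithm is attained on every fixed alphabet. The same factor limits reliability. For a class of sources that includes positive Markov chains and their noisy versions, $\ETC$ ranks two sources with exponentially small error if and only if their entropy rates differ by a factor greater than two. $\LZ$ does so whenever the rates differ. For Markov chains we determine both error exponents, and that of $\ETC$ is always the smaller.
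\end{abstract}

\section{Introduction}

Lempel and Ziv proposed in 1976 to measure the complexity of a finite sequence by the number of new phrases met while reading it~\cite{LZ}. Their measure $\LZ$ is now a standard tool, for example in biomedical signal analysis~\cite{Aboy} and for neural spike trains~\cite{Amigo}. A second measure, Effort-To-Compress ($\ETC$)~\cite{ETC}, counts the steps taken by Non-Sequential Recursive Pair Substitution (NSRPS)~\cite{NSRPS}. Up to the stopping rule, this algorithm is also known as Re-Pair~\cite{RePair} and as byte-pair encoding.

Nagaraj and Balasubramanian~\cite{NB} compared both measures with the Shannon entropy $H$. In their simulations $\ETC$ ranked chaotic systems correctly from the shortest records, with or without noise, and it settled faster than $\LZ$ on a two-state Markov chain. They also enumerated the binary sequences of lengths $4$ to $16$. At length $16$, they found $11$ values of $\ETC$, $9$ of $H$ and $7$ of $\LZ$. They asked for analytical expressions or bounds for $\ETC$ on Markov chains.

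The closest rigorous work concerns compression. Navarro and Russo~\cite{NR} bounded the output of Re-Pair by twice the empirical entropy, up to lower-order terms. Ga\'nczorz~\cite{Gan} and Ochoa and Navarro~\cite{ON} obtained the factors $3/2$ and $1$ for more elaborate encodings. These save bits but do not reduce the number of steps, and the lower-bound example for Re-Pair in~\cite{Gan} uses an alphabet that grows with the length. The effect of pair substitutions on ergodic sources is studied in~\cite{BCG}, and Avalos and Can~\cite{AC} describe their flow under a closure approximation.

However, these results do not say which values $\ETC$ takes on a fixed alphabet, or how often it ranks two sources wrongly. The difficulty is that every substitution depends on counts over the whole sequence, so a small change can redirect the entire run. We overcome this by running NSRPS on a collection of short cyclic sequences, and joining them during the run in a way that changes no count.

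Section 2 introduces the sources. Section 3 gives the construction and determines the resolution of $\ETC$ (Theorem~\ref{thm:levels}). Section 4 determines the range of its fluctuations and its reliability in ranking (Theorems~\ref{thm:band}--\ref{thm:exp}). The last section lists what remains open.

\section{Limitations of Shannon entropy for ranking sources}

We fix an alphabet of letters $\{0,\dots,\sigma-1\}$ with $\sigma\ge2$, and call finite sequences \emph{words}. Logarithms are to base $2$, and asymptotic statements refer to the length $n\to\infty$.

The entropy $H$ of the letter frequencies takes $\lfloor n/2\rfloor+1$ values on binary words of length $n$, but it ignores the order of the letters. The two-state chain of~\cite{NB}, with $P_{01}=0.1$ and $P_{10}=0.8$, has $H\approx0.503$ and entropy rate $h\approx0.497$. The symmetric chain with $P_{01}=P_{10}=0.01$ has $H=1$ and $h\approx0.081$. So $H$ ranks these two chains wrongly with probability tending to one. We take the entropy rate as the reference, and work with the following sources.

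\defn A stationary ergodic source $P$ with entropy rate $h>0$ is \emph{quasi-Bernoulli} if every letter has positive probability and, for some $C\ge1$ and all words $u,v$,
\begin{equation}\label{eq:qb}
C^{-1}P(u)P(v)\le P(uv)\le C\,P(u)P(v).
\end{equation}
We write $I(x)=-\log P(x)$. By~\eqref{eq:qb}, $I(x)=O(|x|)$.
\medskip

Stationary Markov chains with positive transition probabilities (\emph{positive chains}) are quasi-Bernoulli. So are Gibbs measures on the full shift~\cite{Bowen}. These include the itineraries of a uniformly expanding, piecewise $C^2$ interval map with full branches under its absolutely continuous invariant measure, where $h$ is the Lyapunov exponent in bits. Passing the letters through a memoryless noisy channel preserves~\eqref{eq:qb}, since both sides are averaged with the same weights.

\section{Compression-Complexity Measures}

We first record the elementary bounds on the two measures, which follow known arguments. We then construct the words that attain the bounds for $\ETC$.

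\subsection{Lempel-Ziv Complexity (LZ)}

A word is parsed from the left. Each phrase is the shortest continuation that has no occurrence starting at an earlier position, except that the last phrase may be incomplete. $\LZ(x)$ is the number of phrases. The following is a form of Ziv's inequality~\cite{CT}.

\begin{lemma}\label{lem:ziv}
Let $P$ be quasi-Bernoulli. Suppose that $x$, of length $n$, is cut into $c$ phrases, and that no word is used as a phrase more than $r=2\log^2n$ times. Then $c\le I(x)/\log n+o(n/\log n)$. The error term is $O(n\log\log n/\log^2n)$, uniformly in $x$.
\end{lemma}
\begin{proof}
We may assume $c\ge n/\log^2n$. The weights $q(w)=P(w)/(2|w|^2)$ sum to at most $1$, so the phrases satisfy $\sum_i q(w_i)\le r$. By concavity of the logarithm and~\eqref{eq:qb},
\[
c\log(c/r)\le-\sum_i\log q(w_i)\le I(x)+c\log(2C)+2c\log(n/c).
\]
Hence $c(\log n-O(\log\log n))\le I(x)$.
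\end{proof}

The complete Lempel-Ziv phrases are distinct, so
\begin{equation}\label{eq:lzup}
\LZ(x)\le (I(x)+o(n))/\log n .
\end{equation}
A phrase is specified by its length, an earlier position and its last letter. So at most $(en/N)^N(n\sigma)^N$ words of length $n$ have $\LZ\le N$. Uniformly for bounded $v\ge0$, this gives
\begin{equation}\label{eq:lzcount}
\#\{x:\ |x|=n,\ \LZ(x)\le vn/\log n\}\le2^{vn+o(n)} .
\end{equation}
By~\eqref{eq:lzup} for the uniform source and~\eqref{eq:lzcount}, the maximum of $\LZ$ is $(1+o(1))n/\log_\sigma n$, as found in~\cite{LZ}. Keep the first $j$ phrases of a maximizing word and repeat their last letter up to length $n$. The result has $j+1$ phrases. Thus $\LZ$ takes every value from $2$ to its maximum.

\subsection{Effort-To-Compress Complexity (ETC)}

The \emph{count} of a pair $ab$ in a word is its largest number of non-overlapping occurrences. A maximal run of $r$ symbols $a$ contributes $\lfloor r/2\rfloor$ to the count of $aa$. So a pair occurs at most twice as often as its count.

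\defn A step of NSRPS selects a pair of largest count, the lexicographically first in case of a tie. It replaces that pair from left to right by the next unused integer. $\ETC(x)$ is the number of steps until the word is constant.
\medskip

For example, $0010110\mapsto02210\mapsto3210\mapsto324\mapsto35\mapsto6$ takes five steps. No tie rule is prescribed in~\cite{NB}, and we use this one throughout.

\emph{Stage} $j$ is the state after $j$ steps. The \emph{expansion} of a symbol or pair is the word of letters that it stands for. A step \emph{erases} the boundary between the two symbols of each replaced pair. It shortens the word by the selected count, and we call that count minus one its \emph{saving}. Two facts are used repeatedly.

\begin{itemize}
\item[(F1)] The pair across a surviving boundary determines the pair across it at every earlier stage.
\item[(F2)] The symbols between two surviving boundaries are determined by the letters between them and the list of substitutions. Hence distinct symbols, or distinct pairs, present at one stage have distinct expansions.
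\end{itemize}
Fact (F1) follows by undoing substitutions. For (F2) (compare~\cite{BM}), note that a boundary inside a run of $a$ survives the substitution of $aa$ exactly when an even number of symbols of the run lie to its left. So the word between surviving boundaries is processed as if it stood alone.

\begin{lemma}\label{lem:basic}
Suppose that at stage $j$ the word has $m$ symbols and $d$ distinct pairs. Let $S$ be the total saving of the later steps. Then
\begin{equation}\label{eq:dm}
j+d-1\le\ETC(x)\le j+m-1-S,
\end{equation}
with equality on the right if the final word is a single symbol. For a quasi-Bernoulli source,
\begin{equation}\label{eq:etcup}
\LZ(x)-2\le\ETC(x)\le 2I(x)/\log n+O(n\log\log n/\log^2n).
\end{equation}
\end{lemma}
\begin{proof}
By (F1), a step lowers the number of distinct pairs by at most one, and a constant word has at most one. This proves the left side of~\eqref{eq:dm}. The right side adds up the decreases in length.

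The left side of~\eqref{eq:etcup} is Rytter's argument~\cite{Rytter}. Expand the first symbol of the final word from left to right, opening each created symbol only at its first appearance. This gives at most $\ETC(x)+1$ phrases, and the rest of $x$ forms one more. Each phrase is a letter or has an occurrence starting earlier. By induction on $i$, the $i$-th Lempel-Ziv phrase ends no earlier than the $i$-th of these.

The right side is in substance that of~\cite{NR}. After at most $n/\log^2n$ steps, the algorithm has halted or all counts are below $\log^2n$. In the latter case, group the $m$ symbols in consecutive twos. By (F2), Lemma~\ref{lem:ziv} applies to the resulting $\lceil m/2\rceil$ phrases. Now use~\eqref{eq:dm}.
\end{proof}

\subsection{ETC on cyclic sequences}

A \emph{loop} is a primitive cyclic word, that is, one that is not a power of a shorter word. Consider $n/k$ different loops of length $k\approx\log_\sigma n$. The pair that would turn a loop into a single symbol occurs in no other loop. So NSRPS, run on the collection, stalls with two symbols per loop, and this produces the factor $2$. The task is to turn the collection into one word with the same run.

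Joining cycles is classical for de Bruijn sequences~\cite{Fred}, and Euler tours have long been used to shuffle a sequence while keeping its pair frequencies~\cite{AE}. It is also known that consistency with a \emph{given} list of substitutions can be checked pair by pair~\cite{Vieira}. Here the list is itself selected from the counts, so the counts must be kept at every stage.

A \emph{family} consists of one ordinary word, the \emph{trunk}, and a multiset of loops. A loop with at least two symbols is not constant, so its runs, counts and substitutions are well defined, and (F1) and (F2) hold for it. A family \emph{follows} a list $R$ of substitutions if each of them is the one selected from the total counts at its stage.

Runs need care, because their counts depend on parity. Let $s^{(i)}$ be the word obtained from a symbol $s$ by undoing all substitutions after stage $i$. Let $\tau(s)$ be the least $i$ for which $s^{(i)}$ is constant, and let $\rho(s)$ be the symbol repeated in that word.

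\defn An occurrence of $s$ is \emph{bound} if at stage $\tau(s)$ it is immediately preceded by $\rho(s)$. Otherwise it is \emph{free}.
\medskip

This label never changes, and it is determined by $s$ and the symbol currently preceding it.

\begin{lemma}\label{lem:free}
\textup{(a)} If $s^{(i)}$ is a power of $e$, then no free occurrence of $s$ is preceded by $e$ at stage $i$.

\textup{(b)} A loop with at least two symbols contains a free occurrence.

\textup{(c)} Let step $j+1$ replace $ab$ by $c$. If $\tau(c)\le j$, then an occurrence of $c$ is free exactly when its first half $a$ was free.
\end{lemma}
\begin{proof}
We use one observation: if $i\ge\tau(s)$ and $e$ occurs in $s^{(i)}$, then $e^{(\tau(s))}$ is a power of $\rho(s)$. Part (a) is immediate from it.

For (b), suppose that all occurrences are bound, and let $s'$ precede $s$. Then $\rho(s)$ is the last symbol of $s'^{(\tau(s))}$. If $\tau(s)\ge\tau(s')$, the observation shows that $s^{(\tau(s'))}$ is a power of $\rho(s')$. Hence $\tau(s)=\tau(s')$ and $\rho(s)=\rho(s')$. So $\tau$ never increases around the loop. It is therefore constant, and so is $\rho$. This contradicts primitivity.

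For (c), $a^{(\tau(c))}$ is a power of $\rho(c)$, so $\tau(a)\le\tau(c)$. By the observation, $c^{(\tau(a))}$ is a power of $\rho(a)$. Thus $\tau(c)=\tau(a)$ and $\rho(c)=\rho(a)$.
\end{proof}

\begin{lemma}\label{lem:join}
Let a family follow a list $R$ of $j$ substitutions, and let every loop have at least two symbols at stage $j$. Cut the trunk and some loops just before free occurrences at that stage. Join the pieces into a new trunk with the same first and last piece, so that each piece is followed by the same symbol as before. Then the new family follows $R$, and at stage $j$ its trunk is this concatenation of pieces. All labels, and the multiset of labelled adjacent pairs in the family, are unchanged.
\end{lemma}
\begin{proof}
Fix $i\le j$, write all pieces at stage $i$, and consider a cut before $s$. If $s^{(i)}$ is constant, no run crosses the cut, by Lemma~\ref{lem:free}(a). Otherwise move the cut right, to the first change of symbol inside $s^{(i)}$. After these moves, no run crosses any cut.

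Each piece is followed by the same $s$ in both arrangements. So the moved pieces, and the pairs across the moved cuts, are the same in both. Hence the runs and the counts agree. Whether a substitution erases a boundary depends only on the pair across it and its position in its run. For $i<j$, step $i+1$ therefore erases corresponding boundaries in both arrangements. Induction on $i$ proves the first two claims.

Finally, each occurrence after a cut is again preceded by a piece that preceded a free occurrence of the same symbol. It is therefore still free.
\end{proof}

In particular, suppose that $s$ has a free occurrence in a loop and another in the trunk. We can open the loop at the first and insert it before the second. We call this \emph{absorbing} the loop. The trunk keeps its labelled pairs and gains those of the loop.

From now on, put $E=n^{0.88}$.

\begin{proposition}\label{prop}
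Let $n$ be large and $k=\Theta(\log n)$. Consider a family of total length $n$ such that:
\begin{itemize}
\item the trunk $z$ is a prefix of $yyy\cdots$, where $|z|\ge|y|=k$ and $y$ contains every letter;
\item there are more than $E$ different loops, each of length $k$ and present at most $\log n$ times;
\item the loops contain at most $n^{3/4}$ different subwords of length at most $2k/3$.
\end{itemize}
By absorbing at most $E$ different loops, with all their copies, we can obtain a family that follows a list $R$ of $T\le n^{7/8}$ substitutions and has the following properties at stage $T$.
\begin{itemize}
\item[\textup{(i)}] The trunk has at most $E$ symbols.
\item[\textup{(ii)}] Each remaining loop consists of two symbols $a<b$. Both are free, and both have free occurrences in the trunk. Neither $ab$ nor $ba$ occurs in the trunk or in a different loop.
\end{itemize}
\end{proposition}
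\begin{proof}
Put $f=n^{1/8}$. We make substitutions as long as some total count is at least $f$, so their number $T$ is at most $n/f$. We maintain the following invariant: \emph{the family follows the substitutions made so far, every loop has at least two symbols, and every symbol with a free occurrence in a loop has one in the trunk.}

The invariant holds initially, since the leftmost occurrence of each letter in $z$ is free. While it holds, Lemmas~\ref{lem:free}(b) and~\ref{lem:join} allow us to absorb any loop, and absorbing preserves it.

Let $ab$ be the next selected pair and $c$ its new symbol. Before substituting, go through the following five conditions. For each one that some loop satisfies, absorb one such loop with all its copies.
\begin{enumerate}
\item It contains the pair $ab$.
\item It contains a free $a$ followed by $b$.
\item It contains a free $a$ followed by a symbol other than $b$.
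\item It contains a free $b$ preceded by a symbol other than $a$.
\item It is the two-symbol loop $ab$.
\end{enumerate}
The counts, and hence the selected pair, are unchanged. We check the invariant after the substitution. By condition 5, no loop becomes a single symbol. Occurrences of symbols other than $a,b,c$ are unaffected.

A free $a$ survives exactly when it is not followed by $b$. This holds for $a=b$ too, because a free $a$ begins its run. For $a\ne b$, a free $b$ survives exactly when it is not preceded by $a$. So conditions 3 and 4 preserve the invariant for $a$ and $b$.

Suppose that a remaining loop now has a free $c$. If $\tau(c)$ is the new stage, then the trunk contains $c$ by condition 1, and its leftmost $c$ is free. Otherwise Lemma~\ref{lem:free}(c) shows that the loop had a free $a$ followed by $b$. By condition 2 the trunk had one too, and it has become a free $c$.

At stage $T$ every pair occurs fewer than $2f$ times. The trunk contains at most $5Tk\log n$ letters that came from loops, and each lies in the expansions of at most two adjacent pairs. Every other pair of the trunk expands to a subword of $z$. There are at most $k$ such subwords of each length. By (F2), at most $2kf^2$ of these pairs have expansions of length at most $f$, and at most $2n/f$ have longer ones. So the trunk has $O(n^{7/8}\log^2n)$ symbols.

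We now absorb three more groups of loops, with all their copies.

\emph{Loops with at least three symbols.} Each contains a pair whose expansion has length at most $2k/3$. By (F2), there are at most $2fn^{3/4}$ such loops, counting copies. Each has at most $k$ symbols.

\emph{Two-symbol loops with a bound occurrence.} If $s$ is bound and $s'$ is the other symbol, the expansion of $s$ is a power of a suffix of the expansion of $s'$. Their total length is $k$. So there are at most $k(T+\sigma)$ different loops of this kind.

\emph{Loops that now share a pair with the trunk.} A two-symbol loop is determined by either of its pairs. So there are $O(n^{7/8}\log^2n)$ different loops of this kind, and absorbing them creates no new sharing.

The trunk ends with $O(n^{7/8}\log^3n)\le E$ symbols, which also bounds the number of absorbed loops. Property (ii) follows from these absorptions and the invariant.
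\end{proof}

Some loop remains in Proposition~\ref{prop}, so a pair of unequal symbols is present at every stage up to $T$. Hence, if Lemma~\ref{lem:join} is used to join the family into one word, the first $T$ steps of NSRPS on that word are exactly $R$.

\subsection{ETC vs.\ LZ and Shannon entropy on sequences of a given length}

We can now count the levels of $\ETC$.

\begin{theorem}\label{thm:levels}
For all large $n$, every integer $N$ with
\[
n^{0.9}\le N\le\frac{2n}{\lceil\log_\sigma n\rceil}-n^{0.9}
\]
is the $\ETC$ of some word of length $n$. The maximum of $\ETC$ on words of length $n$, and its number of distinct values, are both
\[
\left(2+O\!\left(\frac{\log\log n}{\log n}\right)\right)\frac{n}{\log_\sigma n}.
\]
\end{theorem}
\begin{proof}
The second assertion follows from the first and~\eqref{eq:etcup} for the uniform source. For the first, we use about $N/2$ loops and build switches that each change $\ETC$ by exactly one.

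\emph{The family.} Put $k=\lceil\log_\sigma n\rceil$, $G=\lceil n^{0.89}\rceil$ and $J=\lfloor(N-G/20)/2\rfloor$. Then $G\le J\le n/k-n^{0.9}/2$. There are at least $(\sigma^k-2\sigma^{k/2})/k\ge J$ loops of length $k$, and only $O(n^{2/3})$ words of length at most $2k/3$. Choose $J$ loops, and a set $\mathcal G$ of $G$ of them. The loops of a subset $\mathcal D\subseteq\mathcal G$ will be taken twice.

For a list $R$ of at most $n^{7/8}$ substitutions and a set $U$ of its symbols (letters included), let $\mathcal S(R,U)$ consist of the loops in $\mathcal G$ that $R$ reduces to two symbols, the smaller of which lies in $U$. There are $2^{O(n^{7/8}\log n)}=o(2^E)$ such sets. Put each loop of $\mathcal G$ into $\mathcal D$ independently with probability $1/8$. For each such set $\mathcal S$, Markov's inequality gives
\[
\Pr\big(|\mathcal D\cap\mathcal S|\ge|\mathcal S|/4+E\big)\le(9/8)^{|\mathcal S|}\,2^{-|\mathcal S|/4-E}\le2^{-E}.
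\]
We can therefore fix $\mathcal D$ with $|\mathcal D|\ge G/10$ and
\begin{equation}\label{eq:disc}
|\mathcal D\cap\mathcal S|\le|\mathcal S|/4+E\quad\text{for every }\mathcal S=\mathcal S(R,U).
\end{equation}
The loops have total length at most $(J+G)k\le n-k$. Fill the remaining length with a periodic trunk and apply Proposition~\ref{prop}.

\emph{The switches.} A \emph{switch} consists of a remaining doubled loop $ab$ and three remaining undoubled loops $as_1,as_2,as_3$, all with the same smaller symbol $a$. Let $p_a$ and $q_a$ count the remaining doubled and undoubled loops of $\mathcal G$ with smaller symbol $a$. For each $a$, form $\min(p_a,\lfloor q_a/3\rfloor)$ disjoint switches.

Take $U=\{a:p_a>\lfloor q_a/3\rfloor\}$ and $\mathcal S=\mathcal S(R,U)$. At most $E$ loops were absorbed. So by~\eqref{eq:disc}, the number of remaining doubled loops outside switches is at most
\[
|U|+\sum_{a\in U}\Big(p_a-\frac{q_a}3\Big)\le\sigma+T+\frac{4|\mathcal D\cap\mathcal S|-|\mathcal S|+E}{3}\le2E .
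\]
Hence the number $\gamma$ of switches is at least $G/10-3E$.

Absorb all loops outside switches in a fixed way. Then insert each switch before a fixed free $a$ of the resulting trunk, in one of the forms
\[
\Gamma_1=a\,|\,s_1\,|\,ababa\,|\,s_2\,|\,a\,|\,s_3\,|\ ,\qquad
\Gamma_2=a\,|\,s_1\,|\,aba\,|\,s_2\,|\,aba\,|\,s_3\,|\ .
\]
The bars only mark boundaries. Lemma~\ref{lem:join} permits both forms. Every choice of forms gives a word of $n$ letters whose first $T$ steps are $R$. Its length $m$ at stage $T$ does not depend on the choice.

\emph{The effect of a switch.} By (ii), the pair across each bar occurs once in the whole word. By (F1) this remains true, so no bar is erased while some count is at least $2$. In particular, the word is not constant during that time.

Cut at the bars. Let the pieces between the first and last bar of each switch form one class, and let all other pieces form one more class. This last class does not depend on the forms. No pair occurs in two classes, and this persists, because each new symbol belongs to one class. The relative order of the symbols within a class does not depend on the steps made in other classes. So each class is processed as if it stood alone, until its counts are at most $1$.

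In $\Gamma_1$ the class undergoes $ababa\mapsto cca$, with saving $1$. In $\Gamma_2$ it undergoes $(aba,aba)\mapsto(ca,ca)\mapsto(c',c')$, with saving $2$. Once all counts are at most $1$, each step has saving $0$ and creates a symbol that occurs once. The run therefore ends with a single symbol. By~\eqref{eq:dm}, changing one switch from $\Gamma_2$ to $\Gamma_1$ raises $\ETC$ by exactly one.

\emph{The range.} Let $N_0$ be the value when all switches have the form $\Gamma_2$. Then $N_0,N_0+1,\dots,N_0+\gamma$ are all attained. At stage $T$ there are at least $2(J-E)$ distinct pairs, and $m\le E+2J+2(\gamma+2E)$. By~\eqref{eq:dm},
\[
2J-2E-1\le N_0\le T+m-2\gamma\le2J+6E .
\]
Since $G/20\le N-2J<G/20+2$ and $E=o(G)$, we have $N_0\le N\le N_0+\gamma$.
\end{proof}

The finer resolution observed in~\cite{NB} thus persists against $\LZ$, and the ratio of the numbers of levels tends to exactly $2$. It does not persist against $H$, which has $\lfloor n/2\rfloor+1$ levels on binary words. Theorem~\ref{thm:levels} also shows that the constant $2$ in~\eqref{eq:etcup} cannot be lowered, even for two letters.

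\section{Markov Chains and Noisy Sources}

A word with an extreme value of $\ETC$ would matter little if it were very unlikely. We now show that the bounds~\eqref{eq:etcup} are both reached on sets of subexponentially small probability. Write
\[
\widehat{\LZ}(x)=\frac{\log n}{n}\LZ(x),\qquad\widehat{\ETC}(x)=\frac{\log n}{n}\ETC(x).
\]
A probability is \emph{exponentially small} if it is at most $2^{-cn}$ for some $c>0$ and all large $n$.

\begin{theorem}\label{thm:band}
Let $X$ be a sample of length $n$ from a quasi-Bernoulli source with entropy rate $h$, and let $\varepsilon>0$.

\textup{(a)} The events $|\widehat{\LZ}(X)-h|>\varepsilon$ and $\widehat{\ETC}(X)\notin[h-\varepsilon,2h+\varepsilon]$ have exponentially small probability.

\textup{(b)} For $0<\theta\le1$, each of the events $\widehat{\ETC}(X)\ge2\theta h-\varepsilon$ and $\widehat{\ETC}(X)\le\theta h+\varepsilon$ has probability at least $2^{-(1-\theta)hn-o(n)}$.
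\end{theorem}

The case $\theta=1$ shows that neither end of the interval $[h,2h]$ in (a) can be moved inwards.

\begin{proof}[Proof of (a)]
Cut $X$ into $m=\lfloor n/\ell\rfloor$ blocks $B_i$ of length $\ell$ and a remainder, and put $Z_i=I(B_i)/\ell-h$. These variables are bounded uniformly in $\ell$. By the Shannon--McMillan--Breiman theorem~\cite{CT}, $Z_1\to0$ in probability as $\ell\to\infty$. Fix $\lambda$ with $e^{\lambda\varepsilon}\ge4C$, and then $\ell$ so large that $\mathbb Ee^{\pm\lambda Z_1}\le2$. By~\eqref{eq:qb},
\[
\Pr\Big(\Big|\sum_iZ_i\Big|\ge\varepsilon m\Big)\le2(2Ce^{-\lambda\varepsilon})^m\le2^{1-m}.
\]
Also $I(X)$ differs from $\sum_iI(B_i)$ by at most $m\log C+O(\ell)$, and $\ell$ can be taken arbitrarily large. So for every $\varepsilon>0$, the event $|I(X)/n-h|>\varepsilon$ has exponentially small probability.

The upper deviations now follow from~\eqref{eq:lzup} and~\eqref{eq:etcup}. By~\eqref{eq:lzcount}, the words with $I(x)\ge(h-\varepsilon)n$ and $\widehat{\LZ}(x)\le h-2\varepsilon$ have total probability at most $2^{-\varepsilon n+o(n)}$. This handles the lower deviation of $\LZ$, and by~\eqref{eq:etcup} that of $\ETC$.
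\end{proof}

\begin{proof}[Proof of (b)]
\emph{Typical loops.} Call a word of length $k$ \emph{good} if it contains every letter and each of its cyclic subwords $w$ of length at most $k$ satisfies
\[
|I(w)-h|w||\le\Delta_k .
\]
The Shannon--McMillan--Breiman theorem gives $\max_{i\le k}|I(X_1\cdots X_i)-hi|=o(k)$ almost surely. By~\eqref{eq:qb}, we can choose $\Delta_k=o(k)$ so that good words have total probability at least $1/2$ for large $k$.

There are then $2^{hk+o(k)}$ good words. Together they have at most $2^{h\ell+\Delta_k}$ cyclic subwords of length $\ell$. A non-primitive word is determined by a prefix of length at most $k/2$, so good words give $2^{hk+o(k)}$ loops. Take the least $k$ for which they give at least $n$ loops. Then $hk=(1+o(1))\log n$, and these loops have at most $n^{2/3+o(1)}$ subwords of length at most $2k/3$.

Let $\mu=1$ for the first event and $\mu=\lfloor\log n\rfloor$ for the second. Take $\lfloor(\theta n-k)/(\mu k)\rfloor$ of these loops, each $\mu$ times. Fill the remaining length with repetitions of a good word, and apply Proposition~\ref{prop}. Let $J$ different loops remain, and put $M=\mu J$. Then
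\begin{equation}\label{eq:M}
M=(\theta+o(1))\,n/k=(\theta h+o(1))\,n/\log n .
\end{equation}

\emph{Euler tours.} Form a directed multigraph with a \emph{low} and a \emph{high} vertex for each symbol, and discard unused vertices. For each copy of a remaining loop with symbols $a<b$, draw an edge from low $a$ to high $b$ and an edge back. We call the corresponding pairs $ab$ \emph{rising} and $ba$ \emph{falling}. Each vertex $v$ has equal in-degree and out-degree $d_v$.

In each component fix a low vertex and choose an Euler circuit starting there. Insert its sequence of symbols, without the final repetition, before a fixed free occurrence of its first symbol in the trunk. All symbols in the loops are free, so Lemma~\ref{lem:join} applies. We obtain a set $\mathcal X$ of words of length $n$ whose first $T$ steps are $R$. Different symbol sequences at stage $T$ give different words.

By the BEST theorem~\cite{BEST}, a connected Eulerian digraph has at least $\prod_v(d_v-1)!$ Euler circuits. Parallel edges identify at most $(\mu!)^{2J}$ choices. Since $\log(d-1)!\ge d\log d-3d$,
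\[
\log|\mathcal X|\ge\sum_vd_v\log d_v-6M-2M\log\mu .
\]
Let $w_v$ be the expansion of $v$. By (F2), the weights $P(w_v)/k$ sum to at most $1$ over the low vertices, and also over the high vertices. The degrees sum to $M$ on each side, and $\sum_vd_v|w_v|=Mk$. Non-negativity of relative entropy, applied on each side, gives
\[
\sum_vd_v\log d_v\ge2M\log M-\sum_vd_v\big(I(w_v)+\log k\big)\ge2M\log M-M(hk+2\Delta_k+2\log k).
\]
By~\eqref{eq:M}, $\log M=(1+o(1))hk$, and therefore $\log|\mathcal X|\ge\theta hn-o(n)$.

Each $x\in\mathcal X$ is a concatenation of $O(n/k)$ cyclic subwords of good words, each of length at most $k$. By~\eqref{eq:qb}, $I(x)=hn+O((n/k)(\Delta_k+1))=hn+o(n)$. Hence
\[
P(\mathcal X)\ge2^{-(1-\theta)hn-o(n)}.
\]

\emph{The case $\mu=1$.} Every $x\in\mathcal X$ has at least $2M$ distinct pairs at stage $T$. By~\eqref{eq:dm} and~\eqref{eq:M}, $\widehat{\ETC}(x)\ge2\theta h-o(1)$.

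\emph{The case $\mu=\lfloor\log n\rfloor$.} Call a rising pair \emph{interior} if none of its $\mu$ occurrences begins an inserted circuit. All but at most $T+\sigma$ of the $J$ rising pairs are interior. We claim that each interior pair $ab$ is eventually selected with count $\mu$.

At stage $T$, the boundaries on both sides of each of its occurrences carry falling pairs. Each falling pair occurs exactly $\mu$ times in the word. By (F1), the pairs across these boundaries never have count above $\mu$.

While the occurrences of $ab$ are intact, each of these neighbouring pairs has first symbol greater than $a$. On the right, that symbol is $b$. On the left, it is the larger symbol of a loop whose smaller symbol is $a$, or a symbol created after stage $T$. So $ab$ is preferred to every pair that could destroy one of its occurrences. The algorithm cannot halt while $ab$ is present, and the claim follows.

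The total saving is thus at least $(\mu-1)(J-T-\sigma)$. By~\eqref{eq:dm},
\[
\ETC(x)\le T+E+2\mu J-(\mu-1)(J-T-\sigma)=M+J+O(\mu E).
\]
Since $J=M/\mu$, equation~\eqref{eq:M} gives $\widehat{\ETC}(x)\le\theta h+o(1)$.
\end{proof}

\subsection{Comparative analysis of LZ and ETC in ranking two sources}

Let $X$ and $Y$ be independent samples of length $n$ from sources with entropy rates $h_1<h_2$. A measure $K$ makes a \emph{ranking error} if $K(X)\ge K(Y)$.

\begin{theorem}\label{thm:rank}
For quasi-Bernoulli sources, the ranking error of $\LZ$ always has exponentially small probability. That of $\ETC$ has exponentially small probability if and only if $h_2>2h_1$. If $h_2\le2h_1$, then $\Pr(\ETC(X)>\ETC(Y))=2^{-o(n)}$.
\end{theorem}
\begin{proof}
The exponential bounds follow from Theorem~\ref{thm:band}(a). Suppose $h_2\le2h_1$. Fix $\theta<1$ and a small $\varepsilon$ with $\theta h_2+\varepsilon<2h_1-\varepsilon$. Apply Theorem~\ref{thm:band}(b) to $X$ with parameter $1$, and to $Y$ with parameter $\theta$. The order is strictly wrong with probability at least $2^{-(1-\theta)h_2n-o(n)}$. Let $\theta\to1$.
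\end{proof}

For positive chains $P_1,P_2$ the exponents can be computed. Let $\mathcal Q$ be the polytope of distributions on pairs of letters with equal marginals. For $Q\in\mathcal Q$, let $h(Q)$ be the conditional entropy of the second letter given the first. Put
\[
L_i(Q)=-\sum_{a,b}Q(a,b)\log P_i(b\mid a),\qquad D_i(Q)=L_i(Q)-h(Q).
\]
The function $h$ is continuous and concave. The divergence $D_i$ is convex and non-negative, and it vanishes only at the pair distribution of $P_i$. For $\kappa=1,2$, define
\[
e_\kappa=\min\big\{D_1(Q_1)+D_2(Q_2):\ h(Q_2)\le\kappa\,h(Q_1)\big\}.
\]

\begin{theorem}\label{thm:exp}
For positive chains with $h_1<h_2$, the ranking error has probability $2^{-e_1n+o(n)}$ for $\LZ$ and $2^{-e_2n+o(n)}$ for $\ETC$. Moreover, $e_2<e_1$.
\end{theorem}
\begin{proof}
Take $\kappa=1$ for $\LZ$ and $\kappa=2$ for $\ETC$. The \emph{type} of a word is its cyclic pair distribution. There are polynomially many types. At most $2^{nh(Q)+o(n)}$ words have type $Q$, and each has probability $2^{-nL_i(Q)+O(1)}$ under $P_i$.

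\emph{Upper bound.} Fix $\varepsilon>0$. By compactness, there is a finite set of positive chains such that each $Q$ has cross-entropy below $h(Q)+\varepsilon$ with one of them. Apply~\eqref{eq:lzup} and~\eqref{eq:etcup} with these chains. For large $n$, if $X$ has type $Q_1$, an error forces
\[
\widehat{\LZ}(Y)\le v,\qquad\text{where } v=\kappa h(Q_1)+3\varepsilon .
\]
By~\eqref{eq:lzcount}, the words $Y$ of type $Q$ with this property have total probability at most $2^{-n(L_2(Q)-\min(v,h(Q)))+o(n)}$.

If $h(Q)\le v$, put $Q_2=Q$. Otherwise move $Q$ towards a vertex of $\mathcal Q$ that minimizes the linear function $L_2$. The vertices are uniform distributions on simple cycles and have entropy $0$. So we meet a point $Q_2$ with $h(Q_2)=v$ and $L_2(Q_2)\le L_2(Q)$. In both cases $h(Q_2)\le v$, and the probability is at most $2^{-nD_2(Q_2)+o(n)}$. Sum over the types of $X$ and $Y$ and let $\varepsilon\to0$. By compactness, the exponent is at least $e_\kappa$.

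\emph{Lower bound.} A minimizing pair can be approximated by strictly positive pairs with $h(Q_2)<\kappa h(Q_1)$. Indeed, mixing $Q_1$ with the uniform distribution raises its entropy unless $Q_1$ is uniform. If it is uniform, every non-uniform $Q_2$ satisfies the strict inequality.

Fix such a pair, and draw $X$ and $Y$ from the positive chains that it defines. By Theorem~\ref{thm:band}, the error event now has probability $2^{-o(n)}$. Except with exponentially small probability, the two types lie within $\varepsilon$ of $Q_1$ and $Q_2$. On that set, the likelihood ratio of the original chains to the new ones is at least $2^{-n(D_1(Q_1)+D_2(Q_2)+O(\varepsilon))}$. Letting $\varepsilon\to0$ shows that the exponent is at most $e_\kappa$.

\emph{Strictness.} Since $h_1<h_2$, we have $e_1>0$. Let $(Q_1,Q_2)$ attain $e_1$. If $h(Q_1)=0$, then replacing $Q_1$ by the pair distribution of $P_1$ would keep the constraint and lower the cost. So $h(Q_1)>0$, and $h(Q_2)<2h(Q_1)$. A small move towards the pair distributions of $P_1$ and $P_2$ keeps this inequality, and by convexity it lowers the cost.
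\end{proof}

Table~\ref{tab} collects the comparisons. For the two chains of Section 2 we have $h_2>2h_1$. Both $\LZ$ and $\ETC$ therefore rank them with exponentially small error, although $H$ fails.

\begin{table}[h]
\centering
\caption{The three measures on long sequences.}\label{tab}
\medskip
\begin{tabular}{|l||c|c|c|}
\hline
 & $H$ & $\LZ$ & $\ETC$\\ \hline
Distinct values on binary words & $\lfloor n/2\rfloor+1$ & $\sim n/\log n$ & $\sim2n/\log n$\\ \hline
Exponentially small ranking error & can fail for any $h_2/h_1$ & always & iff $h_2>2h_1$\\ \hline
Error exponent for positive chains & can be $0$ & $e_1$ & $e_2<e_1$\\ \hline
\end{tabular}
\end{table}

\section{Conclusions and Future Work}

One constant governs both the resolution and the reliability of $\ETC$. It takes asymptotically twice as many values as $\LZ$, on every fixed alphabet. For a quasi-Bernoulli source, $[h,2h]$ is the smallest closed interval outside which its normalized value is exponentially unlikely. As a result, $\LZ$ has the better ranking exponent for every pair of positive chains with different entropy rates.

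These results are asymptotic, and do not conflict with the simulations of~\cite{NB} on short records. Our noise model acts on the symbols, and we have not treated noise added before binning. The construction of Section 3.3 works for any tie rule that depends only on the counts and the earlier substitutions. It does not cover rules based on position, such as choosing the leftmost pair. Finally, we have not determined whether $\widehat{\ETC}$ converges almost surely for a Markov chain. Theorem~\ref{thm:band} shows that a limit, if there is one, cannot be approached with exponentially small deviation probabilities.

\end{document}
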